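\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\m}{\mathfrak m}
\newcommand{\bg}{\mathbf g}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}

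\title[Non-vanishing of Taylor coefficients at CM points]{Non-vanishing of Taylor coefficients of modular forms at all but finitely many CM points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be any non-zero modular form of positive integral weight for a congruence subgroup. We prove that all Taylor coefficients of $f$ are non-zero at all but finitely many CM points. Among the CM points of one fundamental discriminant, the $n$-th coefficient has a number of zeros bounded in terms of the weight and level alone. For a Hecke eigenform, only finitely many coefficients at CM points vanish altogether, apart from those killed by a symmetry. As an application, at a CM point of large fundamental discriminant, any $\dim S_k(\G)$ of the elliptic Poincar\'e series form a basis of $S_k(\G)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
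Let $\G\subseteq\SL(2,\Z)$ be a congruence subgroup and $k\ge1$ an integer. Write $M_k(\G)$ for the holomorphic modular forms of weight $k$ and $S_k(\G)$ for the cusp forms. Given $z$ in the upper half-plane $\HH$, the map $\sigma_z(x)=(z-\bar zx)/(1-x)$ carries the unit disc onto $\HH$, and each $f\in M_k(\G)$ has an expansion
\begin{equation}\label{exp}
(f|_k\sigma_z)(x):=\frac{(z-\bar z)^{k/2}}{(1-x)^k}f(\sigma_zx)=\sum_{n=0}^\infty c_z(f,n)x^n .
\end{equation}
Following O'Sullivan and Risager \cite{OR}, we call $c_z(f,n)$ the \emph{$n$-th Fourier coefficient of $f$ at $z$}. Put
$$
A_f:=\{z\in\HH \mid c_z(f,n)=0\text{ for some }n\ge0\}.
$$
This set is stable under $\G$. A \emph{CM point} is a point $z\in\HH$ for which $K=\Q(z)$ is quadratic. Its \emph{discriminant} $D$ is that of the endomorphism ring $\OO_D$ of $\Z+\Z z$, and $h(D)$ denotes the class number of $\OO_D$.

In analogy with Lehmer's conjecture, one may ask which CM points belong to $A_f$. For Ramanujan's $\Delta$ it is shown in \cite[Theorem 1.2]{OR} that, at points of the nine discriminants
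$$
-3,\ -4,\ -7,\ -8,\ -11,\ -15,\ -19,\ -20,\ -24,
$$
a coefficient vanishes only when the stabilizer of the point forces it to. The proof treats one point at a time, by computing a period of the coefficients modulo a suitable prime. It is suggested there that the same should hold at all CM points. For general $f$, it is proved in \cite{OR} that $A_f$ has measure zero.

Congruences and $p$-adic interpolation for these coefficients are studied by Datskovsky and Guerzhoy \cite{DG}, Larson and Smith \cite{LS}, and Guerzhoy, Mertens and Rolen \cite{GMR}. For level one and a \emph{single} index $n$, finiteness of the CM zeros of $c_z(f,n)$ follows from Spence's Andr\'e--Oort theorem for almost holomorphic modular functions \cite{Sp}. Our aim is to treat all indices at once, for every modular form.

\subsection{The main results}

\begin{theorem}\label{main}
For every non-zero $f\in M_k(\G)$, the set $A_f$ contains only finitely many CM points modulo $\G$.
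\end{theorem}

Here $f$ has arbitrary complex coefficients and the discriminants need not be fundamental. Exceptional points cannot be avoided, since $c_z(f,n)=0$ is one linear condition on $f$. We deduce Theorem \ref{main} from a count that is uniform in both $f$ and $n$.

\begin{theorem}\label{count}
Let $f\in M_k(\G)$ be non-zero and $n\ge0$. The number of $\G$-inequivalent CM points of discriminant $D$ at which $c_z(f,n)=0$ is
\begin{enumerate}
\item $O(1)$ if $D$ is fundamental,
\item $O(|D|^{1/6+\varepsilon})$ for every $D$.
\end{enumerate}
Suppose that the $q$-expansion of $f$ has coefficients in a number field of degree $\delta$, and that $A_f$ contains a point of discriminant $D$. Then $h(D)\ll\delta$ in case {\rm(i)}, and $|D|\ll\delta^{3+\varepsilon}$ in case {\rm(ii)}. All implied constants depend only on $k$, $\G$ and $\varepsilon>0$.
\end{theorem}

Both bounds for fundamental $D$ are optimal up to the constant. Indeed $(j-j(z))\Delta$ vanishes at $z$ and has $\delta=h(D)$.

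In a space of dimension $d$ there is always a non-zero form with $d-1$ prescribed coefficients equal to zero. The next result shows that one can almost never do better.

\begin{theorem}\label{space}
Let $\mathcal V\subseteq M_k(\G)$ be a subspace of dimension $d\ge1$. For all but finitely many fundamental discriminants $D$, and all CM points $z$ of discriminant $D$, every non-zero $f\in\mathcal V$ has $c_z(f,n)=0$ for at most $d-1$ values of $n$.
\end{theorem}

We turn to the exceptional points of Theorem \ref{main}. Let $m_K\in\{2,4,6\}$ be the number of roots of unity in $K=\Q(z)$. Call $c_z(f,n)$ \emph{degenerate} if $c_z(f,n')=0$ for all $n'\equiv n\bmod m_K$. As we see in \S\ref{eigsec}, this expresses a linear relation between the $m_K$ translates of $f$ under the rational rotations of finite order about $z$. The trivial coefficients of \cite{OR} are degenerate. By an \emph{eigenform} we mean a non-zero $f\in M_k(\G(N))$, for some $N$, that is an eigenfunction of $T_p$ for all large primes $p\equiv1\bmod N$. This includes the usual Hecke eigenforms on $\G_1(N)$.

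\begin{theorem}\label{eigen}
Let $f\in M_k(\G)$ be an eigenform. There are only finitely many pairs $(z,n)$, with $z$ a CM point modulo $\G$, for which $c_z(f,n)$ is zero and not degenerate.
\end{theorem}

For forms with simple zeros there is also an explicit criterion. As usual, $p\,\|\,D$ means that $p\mid D$ and $p^2\nmid D$.

\begin{theorem}\label{explicit}
Let $f=\Delta^aE_4^bE_6^c\,\Pi(j)\in M_k(\SL(2,\Z))$, with $b,c\in\{0,1\}$ and $\Pi\in\Z[x]$ monic. Let $p\ge k+5$ be a prime modulo which $x(x-1728)\Pi(x)$ is separable. Then $c_z(f,n)\neq0$ for all $n\ge0$ at every CM point with $p\,\|\,D$.
\end{theorem}

For instance, this covers the cusp forms of weights $12$, $16$, $18$ and $22$ at every fundamental discriminant with a prime factor $p\ge29$.

The proofs are $p$-adic. A prime $p$ that splits in $K$ bounds the number of zeros by $O(p^2)$, as shown in \S\ref{split}. Combined with the Linnik--Vinogradov estimate for the least split prime, this just fails to beat the trivial bound $O(h(D))$. The main argument, in \S\S\ref{ram} and \ref{unif}, uses a ramified prime instead. There the coefficients are analytic in $n$, and each zero gives two analytic equations in two unknowns.

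\begin{remark}
Three limitations should be noted. We do not obtain Theorem \ref{count}(i) or Theorem \ref{space} for all non-fundamental discriminants. We do not know whether Theorem \ref{eigen} holds without the eigenform hypothesis. Lastly, the constants in Theorems \ref{main}--\ref{eigen} are ineffective, but see Remark \ref{qrh}.
\end{remark}

\section{Applications}

\subsection{Bases of Poincar\'e series}
For even $k\ge4$, Petersson's elliptic Poincar\'e series are
$$
P_{z,m}(\tau):=(z-\bar z)^{k/2}\sum_{\gamma\in\G}\frac{(\gamma\tau-z)^m}{(\gamma\tau-\bar z)^{m+k}j(\gamma,\tau)^k}\in S_k(\G)\qquad(m\ge0),
$$
where $j(\gamma,\tau)$ is the usual automorphy factor. For $\G=\SL(2,\Z)$, Petersson showed that the first $\dim S_k(\G)$ non-trivial ones are a basis. In weight $12$, each non-trivial one is non-zero for the nine discriminants above. See \cite[\S2.1]{OR} for both results.

\begin{theorem}
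Suppose that $d=\dim S_k(\G)\ge1$.
\begin{enumerate}
\item For all but finitely many CM points $z$ modulo $\G$, no $P_{z,m}$ is identically zero.
\item If $z$ has fundamental discriminant $D$ and $|D|$ is large enough in terms of $k$ and $\G$, then $P_{z,m_1},\dots,P_{z,m_d}$ is a basis of $S_k(\G)$ for all distinct $m_1,\dots,m_d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Unfolding shows that $\langle f,P_{z,m}\rangle$ equals $c_z(f,m)$ times a non-zero constant independent of $f$, as in \cite[Proposition 2.2]{OR}. So (i) follows from Theorem \ref{main}, applied to any one non-zero cusp form. A cusp form orthogonal to all the series in (ii) has $d$ vanishing coefficients, and is zero by Theorem \ref{space}.
\end{proof}

\subsection{Ratios of coefficients}

\begin{cor}
Let $f,g\in M_k(\G)$ be linearly independent. At a CM point of fundamental discriminant $D$, with $|D|$ large enough, the ratios $c_z(f,n)/c_z(g,n)$ for $n\ge0$ are defined, non-zero and pairwise distinct.
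\end{cor}

\begin{proof}
Apply Theorem \ref{main} to $f$ and $g$, and Theorem \ref{space} to their span.
\end{proof}

\section{Fourier coefficients at CM points}

\subsection{An algebraic description}
We may shrink $\G$, so from now on $\G=\G(N)$ with $N\ge3$. For the standard facts in this subsection see \cite[Chapter 1 and Appendix 1]{K1}.

Put $\Lambda=\Z[1/6N,\zeta_N]$. Let $Y$ be the smooth affine curve over $\Lambda$ that classifies elliptic curves $E$ with a level $N$ structure $\alpha$ of Weil pairing $\zeta_N$. Its fibres are geometrically connected and $Y(\C)=\G\backslash\HH$. On any fibre of its compactification, a non-zero form of weight $k$ has $k\mu$ zeros, where
$$
\mu:=[\SL(2,\Z):\G]/24 .
$$
Let $\M$ be the graded ring of weakly holomorphic forms over $\Lambda$. It is a finitely generated $\Z$-algebra, whose elements are functions of triples $t=(E,\alpha,\omega)$, with $\omega$ a basis of the invariant differentials. The holomorphic forms over a flat $\Lambda$-algebra $R$ are denoted by $M_k(R)=M_k(\Lambda)\otimes R$.

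Let $\theta=(2\pi i)^{-1}d/dz$, and let $\vartheta g=\theta g-\kappa E_2g/12$ be the Serre derivative in weight $\kappa$. Define a derivation of $\M[X]$ by
$$
\partial g=\vartheta g+\kappa Xg\quad(g\in\M\text{ of weight }\kappa),\qquad \partial X=X^2-E_4/144 .
$$
Under $X\mapsto E_2/12$ it becomes $\theta$. Under $X\mapsto E_2^*/12$, where $E_2^*=E_2-3/(\pi\operatorname{Im}z)$, it becomes the Maass raising operator.

By induction, $\frac{d}{dX}\partial^nf=n(k+n-1)\partial^{n-1}f$. With $(k)_r=k(k+1)\cdots(k+r-1)$, Taylor's formula therefore gives
\begin{equation}\label{shift}
(\partial^nf)(t,X+\lambda)=(k)_n\sum_{r=0}^n\binom nr\frac{(\partial^rf)(t,X)}{(k)_r}\lambda^{n-r}.
\end{equation}
The holomorphic forms $f^{[r]}:=\partial^rf|_{X=0}$ are the modified Serre derivatives of Rodriguez Villegas and Zagier, used in \cite[\S4]{OR}.

Write $E$ as $y^2=4x^3-g_2x-g_3$ with $\omega=dx/y$, and put $\eta=x\,dx/y$ and $\xi=\eta-X\omega$ in $H^1_{\rm dR}(E)$. Over $\M[X]$ the Gauss--Manin connection satisfies
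\begin{equation}\label{GM}
\nabla_\partial\,\omega=\xi,\qquad\nabla_\partial\,\xi=0 .
\end{equation}
Indeed, on $\C/2\pi i(\Z+\Z z)$ with $X=E_2(z)/12$, the classes $\omega$ and $\xi$ have periods $(2\pi i,2\pi iz)$ and $(0,1)$, and these points are Zariski dense. If instead $X=E_2^*(z)/12$, then $\xi$ is antiholomorphic.

When $E$ has complex multiplication, its endomorphisms preserve exactly two lines in $H^1_{\rm dR}(E)$, the holomorphic and the antiholomorphic one. Define $X(t)$ by requiring that $\eta-X(t)\omega$ span the stable line other than $\C\omega$. Since $c_z(f,n)$ is a non-zero multiple of the $n$-th Maass derivative of $f$ at $z$ \cite[\S3]{OR}, we have
\begin{equation}\label{crit}
c_z(f,n)=0\iff(\partial^nf)(t,X(t))=0
\end{equation}
for any triple $t$ above a CM point $z$.

\begin{lemma}\label{galois}
Let $f_1,\dots,f_d\in M_k(\G)$ have coefficients in a number field of degree $\delta$. If $\det(c_z(f_i,n_l))$ vanishes at one CM point of discriminant $D$, then it vanishes at no fewer than $h(D)/(\delta\varphi(N))$ such points of $Y$.
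\end{lemma}

\begin{proof}
The definition of $X(t)$ is algebraic. By \eqref{crit}, the set of these zeros is thus stable under the automorphisms of $\C$ that fix $\zeta_N$ and the number field. Moreover $j(z)$ has degree $h(D)$ over $\Q$.
\end{proof}

Whenever we work with a prime $p\nmid6N$, we fix an isomorphism $\C\cong\C_p$. Let $v$ be the valuation with $v(p)=1$, let $\OO$ be its ring, and let $\m$ be the maximal ideal. A CM point $z$ lies in $Y(\OO)$ because $j(z)$ is integral, and we write $\tilde z$ for its reduction. A form is \emph{normalized} if it lies in $M_k(\OO)$ and its reduction $\tilde f$ is non-zero. Every non-zero form has a normalized multiple.

We often use Strassman's theorem: if $a_i\to0$ and $e$ is the largest index at which $v(a_i)$ is minimal, then a non-zero series $\sum a_ix^i$ has at most $e$ zeros in $\OO$.

\subsection{Functional transcendence}
With $\{J,x\}$ the Schwarzian derivative, the function $j$ solves
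\begin{equation}\label{ode}
\{J,x\}+\rho(J)J'^2=0,\qquad\rho(J):=\frac{J^2-1968J+2654208}{2J^2(J-1728)^2}.
\end{equation}
We need the Ax--Schanuel theorem of Pila and Tsimerman.

\begin{theorem}[{\cite[Theorem 1.3]{PT}}]\label{AS}
Let $x_i,J_i$, for $1\le i\le r$, be non-constant elements of an ordinary differential field of characteristic zero with constant field $C$. Suppose that $J_i$ solves \eqref{ode}, its derivatives being taken with respect to $x_i$. If no modular polynomial $\Phi_m$ vanishes at a pair $(J_i,J_l)$ with $i\ne l$, then the elements $x_i,J_i,J_i',J_i''$ generate a field of transcendence degree at least $3r+1$ over $C$.
\end{theorem}

In the excluded case we have
\begin{equation}\label{mob}
\Phi_m(J_1,J_2)=0\ \Longrightarrow\ x_2\in C(x_1).
\end{equation}
To see this, note that $j(\tau)$ and $j(m\tau)$ both solve \eqref{ode}. So the algebraic function $\psi(J)$ defined by $\Phi_m(J,\psi)=0$ satisfies $\{\psi,J\}+\rho(\psi)\psi'^2=\rho(J)$. Hence $J_2$ solves \eqref{ode} with respect to $x_1$ as well as $x_2$. The chain rule then gives $\{x_2,x_1\}=0$, so $x_2$ is a M\"obius transform of $x_1$.

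\section{Arithmetic at split primes}\label{split}

\subsection{Counting zeros}
On the ordinary locus of $Y$, the series $E_2$ is a $p$-adic modular form, and $\eta-E_2\omega/12$ spans the unit root line \cite[Appendix 2]{K1}. If $p$ splits in $\Q(z)$, then the curve above $z$ is ordinary. Its unit root line is stable under endomorphisms, so $X(t)=E_2(t)/12$. This gives Katz's comparison
\begin{equation}\label{katz}
(\partial^nf)(t,X(t))=(\theta^nf)(t),
\end{equation}
in which $\theta^nf$ is a $p$-adic modular form of weight $k+2n$. See \cite{K2} or \cite[Proposition 1.12]{BDP}.

\begin{prop}\label{splitcount}
Let $p\ge k+2$ be a prime not dividing $6N$, let $f\in M_k(\G)$ be non-zero, and let $n\ge0$. There are at most $(k+p^2-1)\mu$ CM points $z$ of $Y$ such that $p$ splits in $\Q(z)$ and $c_z(f,n)=0$.
\end{prop}

\begin{proof}
The case $n=0$ is clear. Let $n\ge1$ and normalize $f$. Let $A$ and $B$ be the reductions of $E_{p-1}$ and $E_{p+1}$. The zeros of $A$ are the supersingular points. They are simple, and $B$ vanishes at none of them. The operator $\Theta g=A\vartheta g+\kappa Bg/12$ raises the weight $\kappa$ by $p+1$ and acts as $\theta$ on $q$-expansions \cite{K3}.

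If $\Theta\tilde f=0$, then $\tilde f$ vanishes at all $(p-1)\mu>k\mu$ zeros of $A$, which is impossible. So the expansion of $\tilde f$ contains a term $q^{a/N}$ with $p\nmid a$. Choose $m\equiv n\bmod p-1$ with $1\le m\le p-1$. Then $\Theta^m\tilde f$ is non-zero, of weight at most $k+p^2-1$.

Comparing $q$-expansions, the reduction of $\theta^nf$ is $\Theta^m\tilde f$ times an integer power of $A$. It therefore has at most $(k+p^2-1)\mu$ ordinary zeros, counted with multiplicity. By Weierstrass preparation on each residue disc, the same bound holds for $\theta^nf$. Now use \eqref{crit} and \eqref{katz}.
\end{proof}

\subsection{Eigenforms at a fixed point}\label{eigsec}
The next proof combines Skolem's method with the interpolation of $p$-depleted forms in \cite{K2,BDP}. Its last step is a characteristic zero counterpart of the independence arguments of Sinnott \cite{Si} and Hida \cite{Hi}.

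\begin{prop}\label{sml}
Let $f$ be an eigenform and $z$ a CM point with field $K$. If $c_z(f,n)=0$ for infinitely many $n$ in one class modulo $m_K$, then it vanishes for all $n\ge0$ in that class.
\end{prop}

\begin{proof}
By Chebotarev's theorem there is a large split prime $p=\varpi\bar\varpi$ with $\varpi\in1+N\OO_D$. Then $p\equiv1\bmod N$ and $m_K\mid p-1$. Normalize $f=\sum a(m)q^{m/N}$ and let $T_pf=\lambda f$. With $\Fr$ the Frobenius operator $q^{1/N}\mapsto q^{p/N}$, put
$$
g:=(1-\lambda\Fr+p^{k-1}\Fr^2)f=\sum_{p\nmid m}a(m)q^{m/N}.
$$

Take $t=(E,\alpha,\omega)$ above $z$, with $\omega$ coming from an isomorphism $\widehat E\cong\widehat{\mathbb G}_m$. The operator $\Fr$ is induced by the quotient by the canonical subgroup \cite[Chapter 3]{K1}. This subgroup is the kernel of $\varpi$ or of $\bar\varpi$, and both act trivially on $E[N]$. So the quotient is again $(E,\alpha)$. Hence there is a unit $u$ with $(\Fr h)(t)=u^\kappa h(t)$ for every $p$-adic form $h$ of weight $\kappa$. Since $\theta\Fr=p\Fr\theta$,
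\begin{equation}\label{euler}
(\theta^ng)(t)=\bigl(1-\lambda p^nu^{k+2n}+p^{k-1+2n}u^{2k+4n}\bigr)(\theta^nf)(t).
\end{equation}
The factor in parentheses is a unit for $n\ge1$.

Infinitely many of the given zeros lie in one class $a\bmod p-1$, where $0\le a<p-1$. For $m\ge0$ we have
$$
(\theta^{a+(p-1)m}g)(t)=\sum_{r\ge0}\binom mr b_r,\qquad b_r:=\bigl((\theta^{p-1}-1)^r\theta^ag\bigr)(t).
$$
The $q$-expansion principle for generalized $p$-adic modular functions \cite[Chapter V]{K2} gives $v(b_r)\ge r$. So the sum is a power series in $m$ converging on $\OO$, and by Strassman's theorem it is zero. By \eqref{euler}, $c_z(f,n)=0$ for all positive $n\equiv a\bmod p-1$.

We now return to complex functions. Put $F=f|_k\sigma_z$ and
$$
F_a(x):=\sum_{\epsilon^{m_K}=1}\epsilon^{-a}F(\epsilon x).
$$
We must show that $F_a=0$. Let $\zeta$ run over representatives of the $(p-1)$-th roots of unity modulo those in $K$. What we have proved says that
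\begin{equation}\label{rel}
\sum_\zeta\zeta^{-a}F_a(\zeta x)\quad\text{is constant}.
\end{equation}

The stabilizer of $z$ in $\GL^+(2,\Q)$ is $K^\times$, with $\beta\in K^\times$ multiplying $x$ by $\bar\beta/\beta$. By Hilbert's Theorem 90, rotation by a root of unity is therefore rational exactly when that root lies in $K$. This has two consequences. First, $F_a=h|_k\sigma_z$ for a form $h$ of weight $k$ on some congruence subgroup. Second, with $\tau_\zeta=\sigma_z(\zeta x)$, no two of the functions $j(\tau_\zeta)$ satisfy a modular equation. By Theorem \ref{AS}, all the $j(\tau_\zeta)$ and $j'(\tau_\zeta)$ are algebraically independent over $\C(x)$.

If $h\ne0$, then $h^2/(j')^k$ is a non-zero algebraic function of $j$. So the $h(\tau_\zeta)$ are also algebraically independent over $\C(x)$. This contradicts \eqref{rel}.
\end{proof}

\section{Arithmetic at ramified primes}\label{ram}

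In this section $p\ge7$ and $p\nmid N$. Let $W=W(\overline{\mathbb F}_p)\subset\OO$, and put $\pi=\sqrt p$ and $L=W[1/p](\pi)$. Then $\OO_L=W[\pi]$ has uniformizer $\pi$. Let $\iota$ be the non-trivial automorphism of $L$ over $W[1/p]$. Every unit of $W$ is a square. So if $p\,\|\,D$, then $\sqrt D\in L$ and $\iota\sqrt D=-\sqrt D$.

\subsection{A coordinate on the residue disc}
Fix a point of $Y(\overline{\mathbb F}_p)$ and a triple $t_0=(E_0,\alpha_0,\omega_0)$ over $W$ that lifts it. For $g\in\M[X]\otimes_\Lambda\C_p$ define
$$
g[w]:=\sum_{r\ge0}(\partial^rg)(t_0,0)\frac{w^r}{r!}.
$$
The map $g\mapsto g[w]$ is a ring homomorphism that turns $\partial$ into $d/dw$. The series converge for $v(w)\ge1/2$, and there $g[w]\equiv g[0]\bmod\m$ if $g$ is integral. So each $w\in\pi\OO_L$ defines a triple $t(w)$ over $\OO_L$, congruent to $t_0$, together with a number $X[w]$. The parameter $w$ is a local form of the period map of Gross and Hopkins \cite{GH}.

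Choose a function $u$ on $Y_W$ that vanishes at $t_0$ and reduces to a local parameter. The Kodaira--Spencer isomorphism says that $(\partial u)(t_0)$ is a unit.

\begin{lemma}\label{period}
Let $z$ be a CM point with $p\,\|\,D$ that reduces to the chosen point. There is $w\in\pi\OO_L$ such that $t(w)$ lies above $z$. With $w'=\iota w$, we have
$$
v(w-w')=\frac12\qquad\text{and}\qquad X(t(w))=X[w]+\frac1{w-w'} .
$$
\end{lemma}

\begin{proof}
Let $c$ be the conductor of $\OO_D$. By the theory of complex multiplication, $z\in Y$ is defined over the ray class field of $K$ modulo $cN$. As $p\nmid cN$, this field is unramified over $K$ at $p$. Hence $z\in Y(\OO_L)$. The $\OO_L$-points of the residue disc correspond bijectively to the values $u\in\pi\OO_L$. The series $u[\pi U]/\pi$ is congruent modulo $\pi$ to a unit times $U$, so Hensel's lemma provides $w$.

Write $t(w)=(E,\alpha,\omega)$. Since $\pi\OO_L$ has divided powers, there are isomorphisms
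$$
H^1_{\rm dR}(E/\OO_L)\cong H^1_{\rm cris}(\tilde E/W)\otimes\OO_L\cong H^1_{\rm dR}(E_0/W)\otimes\OO_L .
$$
The first commutes with endomorphisms of $E$, and the composite is given by the Taylor series of the Gauss--Manin connection \cite[\S\S6, 7]{BO}. By \eqref{GM} it identifies
$$
\omega=\omega_0+w\eta_0,\qquad \eta-X[w]\omega=\eta_0 .
$$

Let $\phi$ be the endomorphism of $E$ with $\phi^*\omega=\sqrt D\,\omega$. It acts through a $W$-linear map of $H^1_{\rm cris}(\tilde E/W)=W\omega_0\oplus W\eta_0$. Applying $\iota$, we see that $\omega_0+w'\eta_0$ is an eigenvector with eigenvalue $-\sqrt D$. In particular $w\ne w'$. This eigenvector equals $\omega-(w-w')(\eta-X[w]\omega)$, which gives the formula for $X(t(w))$.

Subtracting the two eigenvector equations yields
$$
\phi^*\eta_0=\frac{\sqrt D}{w-w'}\bigl(2\omega_0+(w+w')\eta_0\bigr).
$$
This class is integral, so $v(w-w')\le1/2$. The opposite inequality holds because $w,w'\in\pi\OO_L$.
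\end{proof}

\subsection{Interpolation in the index}
For $f$ of weight $k$, and independent variables $\nu,w,w'$, put
\begin{equation}\label{G1}
G_\nu(f;w,w'):=\sum_{r\ge0}\binom\nu r\frac{(w-w')^r}{(k)_r}\frac{d^r}{dw^r}f[w].
\end{equation}
For an integer $n\ge0$, equation \eqref{shift} reads
\begin{equation}\label{G2}
(\partial^nf)\Bigl(t(w),X[w]+\frac1{w-w'}\Bigr)=\frac{(k)_n}{(w-w')^n}G_n(f;w,w').
\end{equation}
So, with $z,w,w'$ as in Lemma \ref{period}, $c_z(f,n)=0$ if and only if $G_n(f;w,w')=0$.

Expanding $f[w]$ and using the Chu--Vandermonde identity gives
\begin{equation}\label{G3}
G_\nu(f;w,w')=\sum_{m\ge0}\frac{f^{[m]}(t_0)}{m!\,(k)_m}\sum_{i=0}^m\binom mi(k+\nu)_{m-i}(-\nu)_i\,w^{m-i}w'^{\,i}.
\end{equation}
We have $v(m!(k)_m)\le(2m+k-3)/(p-1)$ for $m\ge1$. As $p\ge7$, both series for $G_\nu$ converge when $\nu\in\OO$ and $v(w),v(w')\ge1/2$. Formula \eqref{G3} shows that
\begin{equation}\label{sym}
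G_\nu(f;w',w)=G_{-k-\nu}(f;w,w').
\end{equation}

\begin{prop}\label{strass}
Let $z,w,w'$ be as in Lemma \ref{period}. Let $f$ be normalized, let $e$ be the order of $\tilde f$ at $\tilde z$, and assume that $p\ge k+e+4$. Then $\nu\mapsto G_\nu(f;w,w')$ has at most $e$ zeros in $\OO$. In particular, at most $e$ of the coefficients $c_z(f,n)$ vanish.
\end{prop}

\begin{proof}
Near $\tilde z$ write $\tilde f=u^eh$ with $h$ non-vanishing. By Leibniz's rule, $\partial^r\tilde f\equiv0\bmod u$ for $r<e$, and $\partial^e\tilde f\equiv e!(\partial u)^eh\bmod u$. So every $(\partial^rf)[w]$ is integral, and $(\partial^ef)[w]$ is a unit.

The $r$-th term of \eqref{G1} is a polynomial in $\nu$ of degree at most $r$. Its coefficients have valuation at least $r/2-v(r!(k)_r)$. For $r\le p-k$ the number $r!(k)_r$ is prime to $p$. Hence the term $r=e$ has leading coefficient of valuation exactly $e/2$. For $r=p-k+1+i$ with $i\ge0$,
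$$
v(r!(k)_r)\le\frac{2r+k-3}{p-1}\le2+\frac i3<\frac{5+i}2\le\frac{r-e}2 .
$$
Thus all terms with $r>e$ have coefficients of valuation greater than $e/2$. In the full series, the coefficient of $\nu^e$ therefore has valuation $e/2$ and all later coefficients have greater valuation. Strassman's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Take $N=3$. In characteristic $p$, the map $j$ on $Y$ is ramified only above $0$ and $1728$, with indices $3$ and $2$. So $\tilde f$ has only simple zeros on $Y$, and $e\le1$. Suppose that $G_n(f;w,w')=0$. Since $f$ and $t_0$ are defined over $W$, applying $\iota$ gives $G_n(f;w',w)=0$. By \eqref{sym}, the function in Proposition \ref{strass} then has the two distinct zeros $n$ and $-k-n$, a contradiction.
\end{proof}

\begin{example}
For such $f$, the same argument shows that a zero $\nu\in\Z_p$ can only be $-k/2$. We check this for $f=E_6$ and $D=-11$. Up to powers of a period, $E_2^*=8/\sqrt{11}$, $E_4=32$ and $E_6=56\sqrt{11}$, by \cite[\S5.4]{OR}. Then \eqref{shift} gives
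$$
\frac{E_2^*\,\partial^nE_6}{(6)_n(E_2^*/12)^n}\equiv E_2^*E_6-nE_4^2=448-1024n\mod\m .
$$
The right side vanishes exactly when $n\equiv-3\bmod11$.
\end{example}

\section{A uniform bound for the number of zeros}\label{unif}

\subsection{Power series with small denominators}
We need to count common zeros of two series like \eqref{G3}, uniformly in their parameters and in $p$. We adapt the method of Denef and van den Dries \cite{DvdD} so as to allow factorial denominators.

Let $T$ be a finite tuple of variables. For $a\in\Q[T]$, let $v_p(a)$ be the least valuation of a coefficient. For $F=\sum a_rs^r\in\Q[T][[s]]$ put
$$
v_{p,C}(F):=\inf_r\bigl(v_p(a_r)+Cr/p\bigr).
$$
Call $F$ \emph{tame} if there is $C>0$ such that $v_{p,C}(F)\ge0$ for all primes $p>C$. The tame series form a $\Q$-algebra $\A(T)$. If $sF$ is tame then so is $F$: double $C$, and note that $v_p(a_0)>-1$ implies $v_p(a_0)\ge0$. We write $\ord$ for the order in $s$.

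For $p>2C$ we may set $s=\pi$ and give some of the variables values in $\OO_L$. This \emph{specialization} is a series over $\OO_L$ in the remaining variables, convergent on the closed unit polydisc. Specialization preserves any given identity between tame series once $p$ is large.

\begin{lemma}\label{noeth}
Let $U$ be a second tuple of variables, and let $F=\sum_\alpha c_\alpha U^\alpha\in\A(T,U)$, with $c_\alpha\in\A(T)$. There are a finite set $I$ of indices and series $R_\beta\in\A(T,U)$ such that
$$
F=\sum_{\beta\in I}c_\beta\,(U^\beta+sR_\beta).
$$
\end{lemma}

\begin{proof}
Assume $F\neq0$, and let $\mathfrak a\subseteq\A(T)$ be the ideal generated by the $c_\alpha$. Let $\ini(g)=a_rs^r$ denote the lowest term of $g$. The $\ini(g)$ with $g\in\mathfrak a$ are the homogeneous elements of an ideal of $\Q[T,s]$, graded by degree in $s$. Choose $g_1,\dots,g_l\in\mathfrak a$ whose lowest terms form a monic Gr\"obner basis of that ideal. Put $d_i=\ord g_i$ and $b=1+\max d_i$.

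Only finitely many $c_\alpha$ have order below a given bound. So we may choose a finite $I$ such that each $g_i$ is a combination of the $c_\beta$ with $\beta\in I$, and $\ord c_\alpha\ge b$ for $\alpha\notin I$. The series $s^{-d_i}g_i$ and $s^{-b}\sum_{\alpha\notin I}c_\alpha U^\alpha$ are tame. Fix a constant $C$ that works for all of them.

Suppose $g\in\mathfrak a$ has order $r\ge b$ and $v_{p,C}(s^{-b}g)\ge0$ for all $p>C$. The $\ini(g_i)$ are monic and $p$-integral, so division gives
$$
\ini(g)=\sum_ih_is^{r-d_i}\ini(g_i),\qquad h_i\in\Q[T],\qquad v_{p,C}(h_is^{r-b})\ge0\quad(p>C).
$$
Then $g-\sum h_is^{r-d_i}g_i$ has larger order and satisfies the same hypotheses. Iterating from $g=c_\alpha$, with $\alpha\notin I$, we find
$$
c_\alpha=\sum_ih_{\alpha i}\,s^{b-d_i}g_i,\qquad v_{p,C}(h_{\alpha i})\ge0,\qquad\ord h_{\alpha i}\ge\ord c_\alpha-b .
$$
Hence each $\sum_{\alpha\notin I}h_{\alpha i}U^\alpha$ is tame. As $b-d_i\ge1$, the lemma follows on writing the $g_i$ in terms of the $c_\beta$.
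\end{proof}

\begin{prop}\label{bezout}
Let $U$ and $V$ be single variables and $F_1,F_2\in\A(T,U,V)$. There is $B$ with the following property. For each prime $p>B$ and each specialization of $T$ in $\OO_L$ under which $F_1\ne0$, the set of common zeros of $F_1$ and $F_2$ in $\OO^2$ is infinite or has at most $B$ elements.
\end{prop}

\begin{proof}
First take $F\in\A(T,U)$ and apply Lemma \ref{noeth}. Divide a non-zero specialization by a coefficient $c_\beta$, $\beta\in I$, of least valuation. Modulo $\pi$ we obtain a non-zero polynomial of degree at most $\max I$. So, for large $p$, each non-zero specialization of $F$ has at most $\max I$ zeros in $\OO$.

Now apply Lemma \ref{noeth} to $F_1$ and the pair $(U,V)$. Make the substitution $U\mapsto U+V^M$, which is a bijection on $\OO^2$. For large $M$, the monomials indexed by $\beta\in I$ become polynomials $P_\beta$ that are monic in $V$, of distinct degrees $e_\beta$. Thus $F_1=\sum c_\beta Q_\beta$, where the $Q_\beta$ are tame and $Q_\beta\equiv P_\beta\bmod s$.

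Given a specialization, choose $\gamma\in I$ with $v(c_\gamma)$ least and, subject to this, with $e_\gamma$ greatest. Since $\pi$ is a uniformizer of $\OO_L$, the series $F_1/c_\gamma$ is a specialization of
$$
F^\gamma:=Q_\gamma+\sum_{e_\beta<e_\gamma}Z_\beta Q_\beta+s\sum_{e_\beta>e_\gamma}Z_\beta Q_\beta ,
$$
with the new variables $Z_\beta$ taking values in $\OO_L$. There are finitely many $\gamma$, so it suffices to treat one of them. We have $F^\gamma=P+sR$, where $R$ is tame and $P\in\Z[Z,U,V]$ is monic in $V$ of degree $e=e_\gamma$. If $e=0$ there are no zeros, so let $e\ge1$.

Every tame series is a tame multiple of $F^\gamma$ plus a tame remainder of degree less than $e$ in $V$. To see this, divide by $P$, replace $P$ by $F^\gamma-sR$, and repeat. Each step raises the order of the part still to be divided, and preserves the inequalities $v_{p,C}\ge0$ for a fixed large $C$. Let $\mathcal R\in\A(T,Z,U)$ be the determinant of the coefficients of the remainders of $F_2,VF_2,\dots,V^{e-1}F_2$.

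Specialize, and give $U$ a value in $\OO$. By Weierstrass division, $\C_p\langle V\rangle/(F^\gamma)$ has basis $1,\dots,V^{e-1}$, and $\mathcal R$ is the determinant of multiplication by $F_2$ on it. So $\mathcal R$ vanishes exactly at the first coordinates of the common zeros. If $\mathcal R$ specializes to the zero series, there are infinitely many common zeros. Otherwise the first paragraph bounds the number of first coordinates, and each belongs to at most $e$ common zeros.
\end{proof}

\subsection{Determinants of coefficients}
Fix distinct integers $n_1,\dots,n_d\ge0$ and keep the notation of \S\ref{ram}. For $\bg=g_1\wedge\dots\wedge g_d\in\bigwedge^dM_k(\C_p)$ put
$$
\Psi_\bg:=\det(\partial^{n_l}g_i),\qquad
\Wr_\bg:=\det(\partial^{l-1}g_i),\qquad
H_\bg(w,w'):=\frac{\det\bigl(G_{n_l}(g_i;w,w')\bigr)}{(w-w')^{d(d-1)/2}},
$$
and extend these definitions linearly to all of $\bigwedge^dM_k(\C_p)$. By \eqref{shift}, the Wronskian $\Wr_\bg$ does not involve $X$. It is a holomorphic form of weight $d(k+d-1)$. The Cauchy--Binet formula, applied to \eqref{G1}, shows that $H_\bg$ is a power series and that
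\begin{equation}\label{diag}
H_\bg(w,w)=\frac{\prod_{i<l}(n_l-n_i)}{\prod_{r<d}r!\,(k)_r}\,\Wr_\bg[w].
\end{equation}

\begin{lemma}\label{finite}
If $\Wr_\bg$ and $\Wr_{\bg'}$ are non-zero, then the equations $H_\bg(w,w')=H_{\bg'}(w',w)=0$ have finitely many solutions with $v(w),v(w')\ge1/2$.
\end{lemma}

\begin{proof}
The series $J(w):=j[w]$ is non-constant, because $u[w]$ is non-constant and $u$ is algebraic over $\C_p(j)$. It solves \eqref{ode}, since that equation is unchanged on rescaling the variable. By Theorem \ref{AS},
\begin{equation}\label{mahler}
w,\ J,\ J',\ J''\quad\text{are algebraically independent over }\C_p .
\end{equation}
The ring $\M[X]\otimes_\Lambda\C_p$ is a domain of dimension three, so the map $g\mapsto g[w]$ is injective.

Suppose there are infinitely many solutions. Then the solution set contains an analytic curve. Parametrizing it at a smooth point gives $x,y\in\C_p[[s]]$, not both constant, with $H_\bg(x,y)=H_{\bg'}(y,x)=0$. By \eqref{diag} we have $x\ne y$. By symmetry we may assume that $x$ is non-constant.

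Equations \eqref{G2} and \eqref{diag} show that $\Psi_\bg\ne0$ and that
$$
\Psi_\bg\Bigl(t(x),X[x]+\frac1{x-y}\Bigr)=0 .
$$
The coefficients of $\Psi_\bg$, as a polynomial in $X$, are modular forms and hence algebraic over $\C_p(j,\partial j)$. So $X[x]$ is algebraic over $\C_p(x,y,J(x),J'(x))$. Since $\partial^2j=\vartheta\partial j+2X\partial j$, it follows that
\begin{equation}\label{alg}
J''(x)\quad\text{is algebraic over}\quad\C_p\bigl(x,y,J(x),J'(x)\bigr).
\end{equation}
In view of \eqref{mahler}, this forces $y\notin\C_p(x)$.

In particular $y$ is non-constant, and the second equation gives \eqref{alg} with $x$ and $y$ exchanged. So $x$, $y$ and the values of $J,J',J''$ at both generate a field of transcendence degree at most $6$. By Theorem \ref{AS}, $J(x)$ and $J(y)$ satisfy a modular equation. Then \eqref{mob} gives $y\in\C_p(x)$, a contradiction.
\end{proof}

\begin{theorem}\label{det}
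There is $C=C(k,N)$ with the following property. Let $p>C$ be prime, let $f_1,\dots,f_d\in M_k(\G)$ be linearly independent, and let $n_1,\dots,n_d\ge0$ be distinct. Then $\det(c_z(f_i,n_l))$ vanishes at no more than $C$ of the CM points of $Y$ whose discriminant is exactly divisible by $p$.
\end{theorem}

\begin{proof}
As $d\le\dim M_k(\G)$, we may fix $d$. Take $p>k+k\mu+N+4$.

\emph{The reductions of the zeros.} After a change of basis, the $f_i$ lie in $M_k(\OO)$ and have linearly independent reductions. Put $\mathbf f=f_1\wedge\dots\wedge f_d$. The span of the $\tilde f_i$ has a basis with distinct orders at the cusp $\infty$, all at most $k\mu<p$. The Wronskian of this basis begins with a non-zero Vandermonde determinant. So $\Wr_{\mathbf f}$ has non-zero reduction.

Let $z$ be one of the zeros to be counted. Some normalized combination $f$ of the $f_i$ has $d$ vanishing coefficients at $z$. By Proposition \ref{strass}, $\tilde f$ vanishes to order at least $d$ at $\tilde z$. So the reduction of $\Wr_{\mathbf f}$ vanishes at $\tilde z$. This leaves at most $d(k+d-1)\mu$ possibilities for $\tilde z$. Fix one, and choose $t_0$ above it.

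\emph{Two equations.} Write $\mathbf f=\sum\lambda_a\bg_a$, where $\bg_a\in\bigwedge^dM_k(\OO_L)$ and the $\lambda_a\in\C_p$ are linearly independent over $L$. Choose $\bg$ among the $\bg_a$ with $\Wr_\bg\ne0$. Then $\Wr_{\iota\bg}\ne0$ as well.

By Lemma \ref{period} and \eqref{G2}, each zero $z$ in our residue disc gives a pair $(w,w')\in(\pi\OO_L)^2$ with $w'=\iota w$ and $H_{\mathbf f}(w,w')=0$. The pair determines $z$. The numbers $H_{\bg_a}(w,w')$ lie in $L$, so they all vanish. Applying $\iota$, we obtain
\begin{equation}\label{two}
H_\bg(w,w')=0,\qquad H_{\iota\bg}(w',w)=0 .
\end{equation}
By Lemma \ref{finite}, this system has finitely many solutions with $v(w),v(w')\ge1/2$.

\emph{Uniformity.} Fix generators of the $\Z$-algebra $\M$ and generators $b_i$ of the $\Lambda$-module $M_k(\Lambda)$. Write each $b_i^{[m]}$ as an integer polynomial in the former. Let the tuple $T$ stand for the values of the generators of $\M$ at $t_0$, for $n_1,\dots,n_d$, and for the coefficients of $\bg$ and $\iota\bg$ on the wedge products of the $b_i$. All of these lie in $\OO_L$.

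Put $w=sU$ and $w'=sV$. Then \eqref{G3} expresses $G_{n_l}(b_i;w,w')$ as a series whose coefficient of $s^m$ lies in $(m!(k)_m)^{-1}\Z[T,U,V]$. This series is tame. Taking determinants and dividing by a power of $s(U-V)$ preserves tameness. The division is exact, because the Cauchy--Binet argument applies to arbitrary power series in place of the $b_i[w]$.

So the two series in \eqref{two} are specializations of two elements of $\A(T,U,V)$ that depend only on $k$, $N$ and $d$. The first is non-zero by \eqref{diag}. Proposition \ref{bezout} now bounds the number of solutions in terms of $k$, $N$ and $d$, once $p$ is large in terms of the same data.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{count}]
If $p\,\|\,D$ for some prime $p>C$, then Theorem \ref{det} with $d=1$ gives the bound $C$. Only finitely many fundamental discriminants have no such prime. This proves (i).

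For (ii), write $D=D_Kc^2$ with $D_K$ fundamental. We may assume that every prime $p>C$ dividing $D_K$ also divides $c$. Then $c\gg|D_K|$, so $|D|\gg|D_K|^3$. We use Pollack's form \cite[Theorem 1.3]{Po} of the Linnik--Vinogradov theorem: for $m$ large in terms of $\varepsilon$, a quadratic character modulo $m$ equals $1$ at no fewer than $\log m$ primes up to $m^{1/4+\varepsilon}$. Together with Dirichlet's theorem for bounded $D_K$, this gives a split prime $p\ge k+2$ with $p\nmid6N$ and $p\ll|D_K|^{1/4+\varepsilon}$. By Proposition \ref{splitcount}, the number of zeros is
$$
\ll|D_K|^{1/2+2\varepsilon}\ll|D|^{1/6+\varepsilon}.
$$

Finally, Lemma \ref{galois} turns (i) and (ii) into $h(D)\ll\delta$ and $h(D)\ll\delta|D|^{1/6+\varepsilon}$. With Siegel's bound $h(D)\gg|D|^{1/2-\varepsilon}$, the latter gives $|D|\ll\delta^{3+\varepsilon}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{space}]
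For Theorem \ref{main} take $\mathcal V=\C f$. We first reduce to algebraic coefficients. Given a CM point $z$ and distinct $n_1,\dots,n_d$, the condition $\det(c_z(f_i,n_l))=0$ on a basis of $\mathcal V$ defines a closed subset of the Grassmannian. By \eqref{crit} this subset is defined over $\overline\Q$. Let $\mathcal V_0$ be a $\overline\Q$-point of the smallest closed subset over $\overline\Q$ that contains $\mathcal V$. Then $\mathcal V_0$ satisfies every such condition that $\mathcal V$ does.

We may therefore assume that $\mathcal V$ has a basis over a number field, of degree $\delta$ say. Theorem \ref{main} now follows from the bound $|D|\ll\delta^{3+\varepsilon}$.

If a non-zero form in $\mathcal V$ has $d$ vanishing coefficients at a point of discriminant $D$, then one of the determinants vanishes there. For fundamental $D$ with a prime factor $p>C$, Lemma \ref{galois} and Theorem \ref{det} give $h(D)\le C\delta\varphi(N)$. This holds for only finitely many $D$.
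\end{proof}

\begin{proof}[Proof of Theorem \ref{eigen}]
Apply Proposition \ref{sml} at each of the finitely many points left by Theorem \ref{main}.
\end{proof}

\begin{remark}\label{qrh}
According to the recent preprint \cite{Op}, no Dirichlet $L$-function vanishes in $\operatorname{Re}s>7/8$. None of our proofs uses this. Granting it, the explicit formula provides an admissible split prime bounded by a power of $\log|D|$, and the lower bound for $h(D)$ becomes effective. Proposition \ref{splitcount} then replaces Theorem \ref{count}(ii) by a power of $\log|D|$, and gives $|D|\ll\delta^{2+\varepsilon}$ for all $D$ with an effective constant. That route does not yield Theorem \ref{count}(i) or Theorem \ref{space}.
\end{remark}

\end{document}
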